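\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\e{\mathbf{e}}
\def\v{\mathbf{v}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}[theorem]

\title{The best constant in the lemma on the logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} We determine the best constant in the Gol'dberg--Grinshtein form of Nevanlinna's lemma on the
logarithmic derivative. It equals $2/e=0.7357\ldots$, while the smallest admissible value previously known to us was $4.8517$.
More precisely, we bound $m(r,f'/f)$ by an explicit function of $T(\rho,f)/(r\log(\rho/r))$ and show that this function
cannot be lowered at any point, whatever the ratio $\rho/r$. The same argument gives the best constants for the integral
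means of $f'/f$ of every order $\alpha\in(0,1)$. In the final section we obtain the exact asymptotic bound for $m(r,f'/f)$
in terms of the order and the type of $f$.}
\end{center}

\bigskip

\paragraph{1. Introduction and preliminaries.} In the memoir \cite{Nevanlinna} of 1925 Nevanlinna based his second main
theorem on an estimate which became known as the lemma on the logarithmic derivative. For a function $f$ meromorphic in the disk
$|z|<R\le\infty$ and for $0<r<R$ put
$$
m(r,f)=\frac{1}{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta,\qquad T(r,f)=m(r,f)+N(r,f),
$$
where $N(r,f)$ is the integrated counting function of the poles, see \cite{Hayman}. The lemma bounds $m(r,f'/f)$ by
the logarithms of $T(\rho,f)$, $\rho$, $1/r$ and $1/(\rho-r)$, where $r<\rho<R$. It is one of the principal tools of value distribution
theory and of the theory of complex differential equations.

Much effort has gone into making this estimate exact. Ngoan and Ostrovskii \cite{Ngoan} found the correct coefficient of
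$\log r$ for functions of finite order. Gol'dberg and Grinshtein \cite{GG}, building on the work of Kolokol'nikov
\cite{Kolokolnikov}, brought the lemma to its present standard form: if $f(0)=1$, then
\begin{equation}\label{eq:GG}
m\Big(r,\frac{f'}{f}\Big)\le\log^+\left\{\frac{T(\rho,f)}{r}\,\frac{\rho}{\rho-r}\right\}+C,\qquad 0<r<\rho<R,
\end{equation}
with $C=5.8501$. Interest in estimates of this kind was renewed by Lang's questions about the error term in the second main theorem
\cite{Lang}; see the papers of Hinkkanen \cite{Hinkkanen} and Miles \cite{Miles} and the book of Cherry and Ye \cite{CherryYe}.
The logarithmic term in (\ref{eq:GG}) has the right form, so what remains to be found is the constant. Benbourenane and Korhonen
\cite{BK} reduced it to $5.3078$, and Kondratyuk and Kshanovskyy \cite{KK} to $4.8517$. As far as we know, the best
value of $C$ has remained unknown.

The main aim of this paper is to find it. We prove that \emph{the least constant for which} (\ref{eq:GG}) \emph{holds is $C=2/e$}.
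This comes out of a more precise statement. Define
\begin{equation}\label{eq:kappa}
\kappa=\frac{T(\rho,f)+T(\rho,1/f)}{r\log(\rho/r)}
\end{equation}
and
\begin{equation}\label{eq:Phi}
\Phi(x)=\max_{0<s\le1}s\log\frac{x}{s}=\begin{cases}x/e,&0<x\le e,\\ \log x,&x\ge e.\end{cases}
\end{equation}
Recall that $T(\rho,1/f)=T(\rho,f)-\log|f(0)|$ by Jensen's formula, provided that $f(0)\ne0,\infty$.
Theorem~\ref{th:main} asserts that $m(r,f'/f)\le\Phi(\kappa)$, and Theorem~\ref{th:sharp} shows that no smaller
function of $\kappa$ and $\rho/r$ can replace $\Phi(\kappa)$.

A second aim concerns the means of $|f'/f|^{\alpha}$, $0<\alpha<1$. The method of \cite{GG} estimates such a mean first, treating the
boundary integral and the sum over zeros and poles in the Poisson--Jensen formula separately, and then uses the
concavity of the logarithm. We find the best constant for these means as well. It is a ratio of gamma functions.

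Our proof keeps the terms of the Poisson--Jensen formula together. We sweep the boundary values of $\log|f|$, and the zeros and poles
lying outside the circle $|z|=r$, onto that circle. The remaining zeros and poles are moved to the circle by a subharmonicity argument, a device
which goes back at least to Mahler \cite{Mahler}. The resulting kernel is a Cauchy kernel multiplied by a scalar product of two vectors.
Hence $f'/f$ is controlled by a single Cauchy integral with values in a Hilbert space, and for such integrals sharp
inequalities can be obtained by dividing by an outer function.

Throughout the paper $\T$ is the unit circle and $\mu$ is the arc length measure on $\T$ normalized by $\mu(\T)=1$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm in the sequence space $l^2$, and we put
\begin{equation}\label{eq:Calpha}
C_\alpha=\int_{\T}\frac{d\mu(w)}{|1-w|^{\alpha}}=\frac{\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2},\qquad0<\alpha<1.
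\end{equation}

\paragraph{2. Main results for the logarithmic derivative.}
Two classical facts will be used. The first is the differentiated Poisson--Jensen formula \cite[Chapters~1 and~2]{Hayman}, and the second is
the existence of outer functions \cite[Chapter~2]{Duren}.

\renewcommand{\thetheorem}{\Alph{theorem}}
\setcounter{theorem}{0}

\begin{theorem}\label{th:PJ}
Let $F\not\equiv0$ be meromorphic in a neighborhood of the closed unit disk. Let $a$ run over its zeros and poles in the
open disk, repeated according to multiplicity, and put $\varepsilon_a=1$ for a zero and $\varepsilon_a=-1$ for a pole. Then for $|z|<1$
\begin{equation}\label{eq:PJ}
\frac{zF'(z)}{F(z)}=\int_{\T}\frac{2z\zeta}{(\zeta-z)^2}\log|F(\zeta)|\,d\mu(\zeta)+\sum_a\varepsilon_aK_a(z),
\end{equation}
where
$$
K_a(z)=\frac{z}{z-a}+\frac{\bar az}{1-\bar az}=\frac{z(1-|a|^2)}{(z-a)(1-\bar az)}.
$$
\end{theorem}

\begin{theorem}\label{th:outer}
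Let $\phi$ be a measurable function on $\T$ lying between two positive constants. Then there is a function $g$ such that $g$ and $1/g$ are
bounded and analytic in the unit disk, $|g|=\phi$ almost everywhere on $\T$, and $g(0)=\exp\int_{\T}\log\phi\,d\mu$.
\end{theorem}

\renewcommand{\thetheorem}{\arabic{theorem}}
\setcounter{theorem}{0}

All the constants in this paper come from the following lemma.

\begin{lemma}\label{lm:Cauchy}
Let $\nu$ be a finite positive Borel measure on $\T$, let $V:\T\to l^2$ be a bounded Borel function, and let $S>0$ satisfy
$\int\|V\|\,d\nu\le S$. For $0<t<1$ put
$$
G_t(w)=\int_{\T}\frac{V(\eta)\,d\nu(\eta)}{1-t\bar\eta w},\qquad|w|\le1.
$$
Then for all $x>0$ and $0<\alpha<1$
\begin{align}
\int_{\T}\log^+\|G_t\|\,d\mu&\le\Phi(S),\label{eq:L1}\\
\int_{\T}\log\sqrt{x^2+\|G_t\|^2}\,d\mu&\le\log\frac{S+\sqrt{S^2+4x^2}}{2},\label{eq:L2}\\
\int_{\T}\|G_t\|^{\alpha}\,d\mu&\le C_\alpha S^{\alpha}.\label{eq:L3}
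\end{align}
\end{lemma}

\textbf{Remark.} Inequality (\ref{eq:L3}) is of Kolmogorov type. For the conjugate function of a real measure the corresponding best
constant was found by Davis \cite{Davis}; see also Baernstein \cite{Baernstein}. Pairing a Cauchy integral with its own inner factor is
familiar from the division theorem for Cauchy integrals, see \cite{VGH,CMR}. We use a vector form of this idea with an additional
weight.

\textbf{Proof.} Let $\omega\ge0$ be a bounded measurable function on $\T$ such that $\|G_t\|^2+\omega^2$ is bounded away from zero.
Take $g$ from Theorem~\ref{th:outer} with $|g|^2=\|G_t\|^2+\omega^2$, so that
$$
\gamma:=g(0)=\exp\int_{\T}\log\sqrt{\|G_t\|^2+\omega^2}\,d\mu.
$$
The $l^2$-valued function $I=G_t/g$ is bounded and analytic in the unit disk, and $\|I\|\le1$ almost everywhere on $\T$. The maximum
principle, applied to $\langle I,y\rangle$ for each $y\in l^2$, gives $\|I\|\le1$ in the whole disk. By Fubini's theorem and Cauchy's formula
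$$
\left|\int_{\T}\langle G_t,I\rangle\,d\mu\right|=\left|\int_{\T}\langle V(\eta),I(t\eta)\rangle\,d\nu(\eta)\right|\le S.
$$
On the other hand, $\langle G_t,I\rangle=\|G_t\|^2/\bar g=g-\omega^2/\bar g$ almost everywhere on $\T$. Therefore
\begin{equation}\label{eq:basic}
\left|\gamma-\int_{\T}\frac{\omega^2}{\bar g}\,d\mu\right|\le S.
\end{equation}

To prove (\ref{eq:L1}), let $E=\{w\in\T:\|G_t(w)\|>1\}$ and $s=\mu(E)$. We may assume that $s>0$. Take $\omega=0$ on $E$ and
$\omega=S/s$ on $\T\setminus E$. Since $\omega\le|g|$, inequality (\ref{eq:basic}) gives $\gamma\le S+\int\omega\,d\mu=S/s$. Hence
$$
\int_E\log\|G_t\|\,d\mu+(1-s)\log\frac Ss\le\log\gamma\le\log\frac Ss,
$$
and the left hand side of (\ref{eq:L1}) is at most $s\log(S/s)\le\Phi(S)$.

Next take $\omega\equiv x$. As $\int d\mu/\bar g=1/\gamma$, inequality (\ref{eq:basic}) yields $\gamma-x^2/\gamma\le S$. This means that
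$\gamma\le\gamma_0:=(S+\sqrt{S^2+4x^2})/2$, which is (\ref{eq:L2}).

Finally, $\gamma_0-x^2/\gamma_0=S$ implies that $x^2|1-w|^2+S^2=|\gamma_0-x^2w/\gamma_0|^2$ on $\T$. Since $x^2/\gamma_0<\gamma_0$ and
$\int\log|1-w|\,d\mu=0$, we obtain
\begin{equation}\label{eq:model}
\int_{\T}\log\sqrt{x^2+\frac{S^2}{|1-w|^2}}\,d\mu(w)=\log\gamma_0.
\end{equation}
Thus (\ref{eq:L2}) can be written as
$$
\int_{\T}\log\Big(1+\frac{\|G_t\|^2}{x^2}\Big)d\mu\le\int_{\T}\log\Big(1+\frac{S^2}{x^2|1-w|^2}\Big)d\mu(w).
$$
Multiply by $x^{\alpha-1}$ and integrate over $x>0$. We have $\int_0^\infty\log(1+y^2/x^2)x^{\alpha-1}dx=c\,y^{\alpha}$ for $y\ge0$, with a
finite positive $c$ depending only on $\alpha$. Hence (\ref{eq:L3}) follows from Tonelli's theorem and (\ref{eq:Calpha}). $\hfill\square$

We can now state the main result.

\begin{theorem}\label{th:main}
Let $f$ be nonconstant and meromorphic in $|z|<R$, let $f(0)\ne0,\infty$, and let $0<r<\rho<R$. With $\kappa$ defined in
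\emph{(\ref{eq:kappa})} we have
\begin{align}
m\Big(r,\frac{f'}{f}\Big)&\le\Phi(\kappa),\label{eq:T1}\\
\frac1{2\pi}\int_0^{2\pi}\log\sqrt{1+\left|\frac{f'(re^{i\theta})}{f(re^{i\theta})}\right|^2}\,d\theta
&\le\log\frac{\kappa+\sqrt{\kappa^2+4}}{2},\label{eq:T2}\\
\frac1{2\pi}\int_0^{2\pi}\left|\frac{f'(re^{i\theta})}{f(re^{i\theta})}\right|^{\alpha}d\theta
&\le\frac{\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}\,\kappa^{\alpha},\qquad0<\alpha<1.\label{eq:T3}
\end{align}
\end{theorem}

\textbf{Remark.} The left hand side of (\ref{eq:T2}) is the mean value which replaces $m(r,f'/f)$ when the chordal metric is used.
Zeros and poles on the circles $|z|=r$ and $|z|=\rho$ are allowed.

\textbf{Proof.} Put $F(z)=f(\rho z)$, $L=\log(\rho/r)$ and $\tau=e^{-L}=r/\rho$. In the notation of Theorem~\ref{th:PJ} set
$y_a=\log(1/|a|)$. Then
\begin{equation}\label{eq:weight}
\int_{\T}\big|\log|F|\big|\,d\mu+\sum_ay_a=T(\rho,f)+T(\rho,1/f)=r\kappa L.
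\end{equation}
Let $H(w)$ be the value of (\ref{eq:PJ}) at $z=\tau w$, so that $|f'(rw)/f(rw)|=|H(w)|/r$ for $w\in\T$. We have to estimate
$\int_{\T}\Psi(|H|/r)\,d\mu$, where $\Psi(y)$ is one of the functions
$$
\log^+y,\qquad\log\sqrt{1+y^2},\qquad y^{\alpha}.
$$
Each of them is continuous, nonnegative and nondecreasing on $[0,\infty)$, and is a convex function of $\log y$. Write
$$
H(w)=P(w)+\sum_{|a|<\tau}\varepsilon_aK_a(\tau w).
$$
Here $P$ consists of the integral in (\ref{eq:PJ}) and of the terms with $|a|\ge\tau$. It is meromorphic in $|w|<1/\tau$ and analytic
in $|w|<1$. The proof proceeds in four steps.

\textbf{Step~1}. We sweep the sources of $P$ onto the circle $|z|=\tau$. For $|w|<1$, $\zeta\in\T$ and $0<y\le L$ the geometric series gives
\begin{equation}\label{eq:series}
\begin{aligned}
K_{e^{-y}\zeta}(\tau w)&=-2\sum_{n=1}^{\infty}\tau^n\sinh(ny)\,(\bar\zeta w)^n,\\
\frac{2\tau w\zeta}{(\zeta-\tau w)^2}&=2\sum_{n=1}^{\infty}\tau^nn\,(\bar\zeta w)^n.
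\end{aligned}
\end{equation}
The Poisson kernel of a strip has the Fourier transform \cite[3.983.1]{GR}
$$
\int_{-\infty}^{\infty}\frac{\sin(\pi y/L)\,e^{iux}\,dx}{2Ly\,(\cosh(\pi x/L)+\cos(\pi y/L))}
=\frac{\sinh(uy)}{y\sinh(uL)},\qquad0\le y<L,~~u\in\R,
$$
where the cases $y=0$ and $u=0$ are understood as limits. Transfer the positive density on the left to $\T$ by the map $x\mapsto e^{ix}$.
We get a positive measure $\beta_y$ on $\T$ with
\begin{equation}\label{eq:beta}
\beta_y(\T)=\frac1L,\qquad\int_{\T}\bar\eta^{\,n}\,d\beta_y(\eta)=\frac{\sinh(ny)}{y\sinh(nL)},\quad n\ge1.
\end{equation}
The mass $1/L$ placed at the point $1$ satisfies (\ref{eq:beta}) with $y=L$, and we denote it by $\beta_L$. Comparing coefficients in
(\ref{eq:series}), we find that for $|w|<1$
\begin{align*}
K_{e^{-y}\zeta}(\tau w)&=y\int_{\T}K_{\tau\zeta\eta}(\tau w)\,d\beta_y(\eta),\\
\frac{2\tau w\zeta}{(\zeta-\tau w)^2}&=-\int_{\T}K_{\tau\zeta\eta}(\tau w)\,d\beta_0(\eta).
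\end{align*}
Consequently there is a real measure $\beta$ on $\T$ such that
\begin{equation}\label{eq:P}
P(w)=\int_{\T}K_{\tau\eta}(\tau w)\,d\beta(\eta),\qquad|w|<1,
\end{equation}
and its total variation satisfies
\begin{equation}\label{eq:variation}
|\beta|(\T)\le\frac1L\bigg(\int_{\T}\big|\log|F|\big|\,d\mu+\sum_{|a|\ge\tau}y_a\bigg).
\end{equation}

\textbf{Step~2}. We factor the kernel. For $|w|\le1$ and $|a|\le\tau$ define the vectors
$$
\e(w)=\sqrt{1-\tau^2}\,\big(\tau^k\bar w^k\big)_{k\ge0},\qquad\v(a)=\frac{1-|a|^2}{\sqrt{1-\tau^2}}\,\big(\bar a^k\big)_{k\ge0}.
$$
Then $\|\e(w)\|\le1$ and $\langle\v(a),\e(w)\rangle=(1-|a|^2)/(1-\bar a\tau w)$, whence
\begin{equation}\label{eq:factor}
K_a(\tau w)=\frac{w}{w-a/\tau}\,\langle\v(a),\e(w)\rangle.
\end{equation}
If $|a|=\tau$, then $\|\v(a)\|=1$. If $0<|a|<\tau$, then $y_a>L$, and the concavity of $1-e^{-2y}$ gives
\begin{equation}\label{eq:vnorm}
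\|\v(a)\|=\left(\frac{1-e^{-2y_a}}{1-e^{-2L}}\right)^{1/2}\le\Big(\frac{y_a}{L}\Big)^{1/2}\le\frac{y_a}{L}.
\end{equation}

\textbf{Step~3}. We move the poles $a/\tau$ of the first factor in (\ref{eq:factor}) to $\T$, leaving the second factor unchanged.
For $|a|<\tau$ and $|\xi|\le1$ put $b_a(\xi)=(\xi+a/\tau)/(1+\xi\bar a/\tau)$, and define
$$
H(w,\xi)=P(w)+\sum_{|a|<\tau}\varepsilon_a\frac{w}{w-b_a(\xi)}\,\langle\v(a),\e(w)\rangle.
$$
Then $H(w,0)=H(w)$. Fix $w\in\T$ which is not a pole of $P$. Since $|b_a(\xi)|<1$ for $|\xi|<1$, the function $\xi\mapsto H(w,\xi)$ is
rational and has no poles in the open unit disk. Unless it vanishes identically, Jensen's formula gives
$\log|H(w)|\le\int\log|H(w,\xi)|\,d\mu(\xi)$. As $\Psi(y)$ is a convex nondecreasing function of $\log y$, in either case
$$
\Psi\big(|H(w)|/r\big)\le\int_{\T}\Psi\big(|H(w,\xi)|/r\big)\,d\mu(\xi).
$$
Integration in $w$ and Tonelli's theorem show that
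\begin{equation}\label{eq:push}
\int_{\T}\Psi\big(|H(w)|/r\big)\,d\mu(w)\le\sup_{\xi\in\T}\int_{\T}\Psi\big(|H(w,\xi)|/r\big)\,d\mu(w).
\end{equation}

\textbf{Step~4}. Fix $\xi\in\T$. Then all the points $b_a=b_a(\xi)$ lie on $\T$. For $b\in\T$ we have $w/(w-b)=-w\bar b/(1-\bar bw)$.
Therefore (\ref{eq:P}) and (\ref{eq:factor}) give, for $|w|<1$,
$$
H(w,\xi)/r=-w\,\langle G(w),\e(w)\rangle,
$$
where
$$
G(w)=\frac1r\int_{\T}\frac{\bar\eta\,\v(\tau\eta)}{1-\bar\eta w}\,d\beta(\eta)
+\frac1r\sum_{|a|<\tau}\frac{\varepsilon_a\bar b_a\,\v(a)}{1-\bar b_aw}.
$$
By (\ref{eq:variation}), (\ref{eq:vnorm}) and (\ref{eq:weight}),
$$
\frac1r\bigg(|\beta|(\T)+\sum_{|a|<\tau}\|\v(a)\|\bigg)\le\kappa.
$$
Thus for $0<t<1$ the function $G_t(w)=G(tw)$ satisfies the hypotheses of Lemma~\ref{lm:Cauchy} with $S=\kappa$, the measure $\nu$ being
$|\beta|$ plus unit masses at the points $b_a$. Moreover, $|H(tw,\xi)|/r\le\|G_t(w)\|$ on $\T$, and $H(tw,\xi)\to H(w,\xi)$ as $t\to1$
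for all but finitely many $w\in\T$. Fatou's lemma yields
$$
\int_{\T}\Psi\big(|H(w,\xi)|/r\big)\,d\mu(w)\le\liminf_{t\to1}\int_{\T}\Psi(\|G_t\|)\,d\mu.
$$
Together with (\ref{eq:push}) and Lemma~\ref{lm:Cauchy}, where we take $x=1$, this proves (\ref{eq:T1})--(\ref{eq:T3}). $\hfill\square$

The condition at the origin is easily removed.

\begin{corollary}\label{cr:origin}
Suppose that $f$ has a zero or a pole of order $|d|$ at the origin, the other hypotheses of Theorem~\emph{\ref{th:main}} being unchanged.
Then \emph{(\ref{eq:T1})--(\ref{eq:T3})} hold after $|d|\log r$ is subtracted from the numerator in \emph{(\ref{eq:kappa})}.
In particular, for $r\ge1$ they hold as stated for every nonconstant meromorphic function.
\end{corollary}

\textbf{Proof.} Choose the sign of $d$ so that $z^{-d}f(z)$ is finite and nonzero at the origin. For $0<c<r$ the functions
$F_n(z)=f(z)^n(1-c^nz^{-n})^d$ satisfy $F_n(0)\ne0,\infty$, and $F_n'/(nF_n)\to f'/f$ almost everywhere on $|z|=r$. In passing from
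$f^n$ to $F_n$, the contribution $n|d|\log\rho$ of the origin to the counting functions is replaced by at most $n|d|\log(\rho/c)$. Hence
$$
T(\rho,F_n)+T(\rho,1/F_n)\le n\big(T(\rho,f)+T(\rho,1/f)-|d|\log c\big)+o(1).
$$
Apply Theorem~\ref{th:main} to $z\mapsto F_n(z/n)$ with the radii $nr$ and $n\rho$. Let $n\to\infty$, using Fatou's lemma, and then let $c\to r$.
The last assertion holds because the right hand sides of (\ref{eq:T1})--(\ref{eq:T3}) increase with $\kappa$. $\hfill\square$

To show that Theorem~\ref{th:main} is exact we use rational functions whose zeros and poles alternate along an arc. For integers
$1\le k\le n$ put
$$
u_{k,n}(w)=\prod_{j=0}^{2k-1}\big(1-we^{-ij\pi/n}\big)^{(-1)^j}.
$$
Note that $u_{k,n}(0)=1$, that $u_{n,n}(w)=(1-w^n)/(1+w^n)$, and that
\begin{equation}\label{eq:unn}
\left|\frac{wu_{n,n}'(w)}{u_{n,n}(w)}\right|=\frac{2n}{|1-w^{2n}|}\ge n,\qquad w\in\T.
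\end{equation}

\begin{lemma}\label{lm:test}
The function $u=u_{k,n}$ has the following properties.

\emph{(i)} $k\log^+t=N(t,u)\le T(t,u)\le k\log^+t+2\pi$ for all $t>0$.

\emph{(ii)} $|\log u(w)|\le4\pi|w|$ for $|w|\le1/2$, and $|wu'(w)/u(w)|\le8\pi\min(|w|,1/|w|)$ if $|w|\le1/2$ or $|w|\ge2$.

\emph{(iii)} Let $p$ be an integer with $1\le p<k/2$, and let $c$ be a measurable function on $\T$ with $|c|\le B$, where $1/p+B/n<1$.
Then for every $r>0$
$$
\int_{\T}\log^+\left|\frac1r\Big(\frac{wu'(w)}{u(w)}+c(w)\Big)\right|d\mu(w)
\ge\frac{k-2p}{n}\log\left\{\frac{2n}{r}\Big(1-\frac1p-\frac Bn\Big)\right\}.
$$
\end{lemma}

\textbf{Proof.} Grouping the terms in pairs, we see that for a continuously differentiable function $\psi$ and integers $j_1\le j_2$
\begin{equation}\label{eq:alt}
\bigg|\sum_{j=2j_1}^{2j_2-1}(-1)^j\psi(j\pi/n)\bigg|\le\int_{2\pi j_1/n}^{2\pi j_2/n}|\psi'(\varphi)|\,d\varphi.
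\end{equation}
The choices $\psi(\varphi)=\log(1-we^{-i\varphi})$ and $\psi(\varphi)=w/(w-e^{i\varphi})$ give (ii).

For $|w|<1$ the variation of $\arg(1-we^{-i\varphi})$ over a period is $4\arcsin|w|<2\pi$. Thus $|\mathrm{Im}\log u|\le2\pi$ in the unit disk
by (\ref{eq:alt}). Since $\log u(0)=0$, Parseval's identity shows that the real and imaginary parts of $\log u$ have the same quadratic
mean on each circle $|w|=t<1$. Hence $m(t,u)\le2\pi$ for $t<1$. The same bound holds for $t>1$ because $|u(w)|=|u(1/\bar w)|$, and for $t=1$ by continuity.
This proves (i).

To prove (iii), let $w=e^{i\theta}$ with $2\pi p/n\le\theta\le2\pi(k-p)/n$. The difference between $wu_{n,n}'/u_{n,n}$ and $wu'/u$ is the sum in
(\ref{eq:alt}) with $j_1=k$, $j_2=n$ and
$$
\psi(\varphi)=\frac{w}{w-e^{i\varphi}}=\frac12+\frac i2\cot\frac{\varphi-\theta}{2}.
$$
Here $2\pi p/n\le\varphi-\theta\le2\pi-2\pi p/n$, so the modulus of the sum is at most $\cot(\pi p/n)\le n/p$. By (\ref{eq:unn}),
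$$
\left|\frac{wu'(w)}{u(w)}+c(w)\right|\ge\frac{2n}{|1-w^{2n}|}\Big(1-\frac1p-\frac Bn\Big)
$$
on our arc. The arc has measure $(k-2p)/n$ and consists of whole periods of $\log|1-e^{2in\theta}|$, a function with mean value zero.
Taking logarithms and integrating over the arc, we get (iii). $\hfill\square$

\begin{theorem}\label{th:sharp}
Let $L>0$ and $\kappa_0>0$. For each of the inequalities \emph{(\ref{eq:T1})--(\ref{eq:T3})} there are rational functions $f_n$ with
$f_n(0)=1$, and radii $r_n$ and $\rho_n=e^Lr_n$, such that $\kappa\to\kappa_0$ and the difference between the two sides tends to zero as
$n\to\infty$.
\end{theorem}

\textbf{Proof.} Let $0<s\le1$, $k=\lfloor sn\rfloor$, $r_n=2k/\kappa_0$ and $f_n(z)=u_{k,n}(z/r_n)$. By Lemma~\ref{lm:test}(i),
$$
\kappa=\frac{2kL+O(1)}{r_nL}\to\kappa_0.
$$
Lemma~\ref{lm:test}(iii) with $c=0$ and $p=\lfloor\sqrt k\rfloor$ gives $\liminf m(r_n,f_n'/f_n)\ge s\log(\kappa_0/s)$. For
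$s=\min(1,\kappa_0/e)$ this bound equals $\Phi(\kappa_0)$, which settles the case of (\ref{eq:T1}).

For (\ref{eq:T2}) and (\ref{eq:T3}) take $s=1$. By (\ref{eq:unn}) we then have $|f_n'(r_nw)/f_n(r_nw)|=\kappa_0/|1-w^{2n}|$ on $\T$. According to
(\ref{eq:model}) and (\ref{eq:Calpha}), the left hand sides are equal to the right hand sides evaluated at $\kappa=\kappa_0$. $\hfill\square$

The two theorems together answer the question raised in the introduction.

\begin{corollary}\label{cr:GG}
Let $f$ be meromorphic in $|z|<R$ with $f(0)=1$, let $0<r<\rho<R$, and put
$$
X=\frac{T(\rho,f)}{r}\,\frac{\rho}{\rho-r}.
$$
Then
$$
m\Big(r,\frac{f'}{f}\Big)\le\log^+X+\frac2e.
$$
If $X\ge e/2$, then $2/e$ may be replaced by $\log2$. Both constants are best possible, even for rational functions.
\end{corollary}

\textbf{Proof.} We may assume that $f$ is nonconstant. With $L=\log(\rho/r)$ we have
\begin{equation}\label{eq:X}
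X=\frac\kappa2\cdot\frac{L}{1-e^{-L}}\ge\frac\kappa2,
\end{equation}
so that $m(r,f'/f)\le\Phi(2X)$ by Theorem~\ref{th:main}. The function $\Phi(2X)-\log^+X$ equals $2X/e$ on $(0,1]$, decreases from $2/e$ to
$\log2$ on $[1,e/2]$, and equals $\log2$ afterwards. This proves both inequalities.

Conversely, for the functions of Theorem~\ref{th:sharp} formula (\ref{eq:X}) shows that
$$
m\Big(r_n,\frac{f_n'}{f_n}\Big)-\log^+X\to\Phi(\kappa_0)-\log^+\Big(\frac{\kappa_0}{2}\cdot\frac{L}{1-e^{-L}}\Big).
$$
As $L\to0$, this limit tends to $2/e$ if $\kappa_0=2$, and to $\log2$ if $\kappa_0>e$. In the latter case $X\ge e/2$ for large $n$. $\hfill\square$

\textbf{Remark.} The extremal functions have as many poles as zeros. The best constant in (\ref{eq:GG}) for the smaller class of
holomorphic functions may be less than $2/e$, and it is not determined here.

\paragraph{3. Exact estimates for functions of finite type.}
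Let $f$ be meromorphic in the plane. If $f$ has finite order $\lambda$, the theorem of Ngoan and Ostrovskii \cite{Ngoan} states that
$m(r,f'/f)\le(\max(\lambda-1,0)+o(1))\log r$. When the type of $f$ is finite and positive, Theorem~\ref{th:main} gives the exact constant term for
$\lambda\ge1$ and the exact rate of decay for $\lambda<1$.

\begin{theorem}\label{th:type}
Let $0<\lambda<\infty$ and $0<\sigma<\infty$. Suppose that $f$ is meromorphic in the plane and
$\limsup_{r\to\infty}r^{-\lambda}T(r,f)=\sigma$. Then
\begin{align*}
\limsup_{r\to\infty}\,r^{1-\lambda}\,m(r,f'/f)&\le2\lambda\sigma&&\text{if }\lambda<1,\\
\limsup_{r\to\infty}\,m(r,f'/f)&\le\Phi(2e\sigma)&&\text{if }\lambda=1,\\
\limsup_{r\to\infty}\,\big\{m(r,f'/f)-(\lambda-1)\log r\big\}&\le\log(2e\lambda\sigma)&&\text{if }\lambda>1.
\end{align*}
For every pair $\lambda,\sigma$ there is a function $f$ for which equality holds.
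\end{theorem}

\textbf{Proof.} Take $\rho=e^{1/\lambda}r$. Since $T(\rho,1/f)=T(\rho,f)+O(1)$, we have $\kappa\le(2e\lambda\sigma+o(1))r^{\lambda-1}$.
The three inequalities follow from Corollary~\ref{cr:origin} and (\ref{eq:Phi}).

To construct an extremal function, put
$$
k_j=\lfloor e\lambda\sigma r_j^{\lambda}\rfloor,\qquad n_j=\max\big(k_j,\lfloor er_j/2\rfloor\big).
$$
Here $r_1\ge1$ is so large that $k_1\ge1$, and the other radii are chosen successively so that $r_{j+1}\ge2r_j$ and
$\log r_{j+1}\ge k_1+\cdots+k_j$. By Lemma~\ref{lm:test}(ii) the product
$$
f(z)=\prod_{j=1}^{\infty}u_{k_j,n_j}(z/r_j)
$$
converges to a function meromorphic in the plane.

Let $r_j\le t<r_{j+1}$. We estimate the first $j+1$ factors by Lemma~\ref{lm:test}(i) and the remaining ones by Lemma~\ref{lm:test}(ii).
Using $j=O(\log t)$ and the inequality $\log x\le x^{\lambda}/(e\lambda)$, we get
$$
T(t,f)\le k_j\log\frac{t}{r_j}+(k_1+\cdots+k_{j-1})\log t+O(j)\le\sigma t^{\lambda}+O(\log^2t).
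$$
On the other hand, at $t=e^{1/\lambda}r_j$ we have $N(t,f)\ge k_j/\lambda=(\sigma+o(1))t^{\lambda}$. Thus
$\limsup t^{-\lambda}T(t,f)=\sigma$.

On the circle $|z|=r_j$ the factors other than the $j$-th contribute at most $16\pi$ to $|zf'/f|$, again by Lemma~\ref{lm:test}(ii).
Hence Lemma~\ref{lm:test}(iii) with $B=16\pi$ and $p=\lfloor\sqrt{k_j}\rfloor$ gives
$$
m\Big(r_j,\frac{f'}{f}\Big)\ge\frac{k_j}{n_j}\big(1-O(k_j^{-1/2})\big)\Big(\log\frac{2n_j}{r_j}-o(1)\Big).
$$
If $\lambda<1$, or if $\lambda=1$ and $\sigma\le1/2$, then $n_j\sim er_j/2$, and the right hand side is
$(2\lambda\sigma+o(1))r_j^{\lambda-1}$. In the remaining cases $n_j=k_j$ for large $j$, and the right hand side is
$\log(2e\lambda\sigma r_j^{\lambda-1})+o(1)$. In each case equality is attained. $\hfill\square$

\end{document}
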